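\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\proc}[1]{\medbreak\noindent{\it #1}\hspace{1ex}\ignorespaces}
\newcommand{\ep}{\noindent{\hfill $\Box$}\medbreak}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Poincar\'e-Bendixson theorem for meromorphic connections]{A short proof of the Poincar\'e-Bendixson theorem for meromorphic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We shall give an elementary proof of the classification of the $\omega$-limit sets of geodesics for a meromorphic connection on a compact Riemann surface, due to Abate and Bianchi and corrected by Abate and Rakhimov. We shall also show that the graphs occurring in the classification are finite, and we shall check on a torus that the correction cannot be avoided.
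\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the Poincar\'e-Bendixson theorem for meromorphic connections from a single elementary finiteness statement.

A meromorphic connection on a compact Riemann surface $S$ provides the complement of its poles with charts in which the \emph{geodesics} of the connection are straight lines (Section~\ref{sec:prelim} contains the definitions). Abate and Tovena \cite{AT} used these curves to study the real integral curves of homogeneous vector fields in~$\C^n$, and thereby the dynamics of germs tangent to the identity; this led them to a Poincar\'e-Bendixson theorem on the Riemann sphere. Abate and Bianchi then treated surfaces of any genus. Their main result \cite[Theorem~4.3]{AB} says that the $\omega$-limit set of a non-closed geodesic with finitely many self-intersections is a pole, a closed geodesic, a graph of saddle connections, a region bounded by such graphs, or the whole surface.

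This list is incomplete, and so \emph{the statement in \cite{AB} is false as printed}. As pointed out by Abate and Rakhimov \cite{AR}, one has to add the \emph{transversally Cantor-like} sets, which are familiar from dilation surfaces (see, e.g., \cite{BFG,HW}, and \cite{NST} for other unusual limit sets). We shall prove the corrected statement (Theorem~\ref{main}), with no restriction on the genus, the poles or the monodromy. In \cite{AR} the additional case is attributed to geodesics contained in their own $\omega$-limit set. We shall see that it also occurs for geodesics disjoint from it; our proof does not need to distinguish the two situations.

The argument in \cite{AB}, supplemented by \cite[Appendix~A]{AR}, extends a simple geodesic $\sigma$ to a smooth singular line field on~$S$. It then applies Hounie's classification of minimal sets \cite{Hou}, which rests on Schwartz's theorem \cite{Sch}, and a Gauss-Bonnet formula involving the residues. We shall use none of these tools. Away from the poles, the $\omega$-limit set $W$ of $\sigma$ is a union of disjoint geodesics, its \emph{leaves}, and we shall show (Theorem~\ref{key}) that
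\begin{quote}
\emph{if an open set $U$ meets some leaf, then all but finitely many of the half-leaves issuing from a given transversal segment meet~$U$.}
\end{quote}
The proof consists of an Euler characteristic count and of two facts about straight lines: distinct lines meet at most once, and half-lines are unbounded. The classification is then obtained by choosing~$U$ suitably.

This statement is a relative of Maier's theorem on recurrent trajectories of surface flows (\cite{Mai}; see also \cite{FSU}), and sorting disjoint arcs into finitely many parallel families is a classical device. The closest work we know of is by Kholikova and Eralieva \cite[Section~4.2]{KE}. They slit the surface along a transversal, sort the return arcs of $\sigma$ into finitely many types, and observe that the leaves must run through the quadrilaterals between arcs of the same type. They do so to exclude Cantor-like sets for Fuchsian connections with real periods, taking the results of \cite{AB,AR} as input. We use the same construction. What we add is a second transversal, with marked endpoints, and the observation that the resulting statement holds for every $W$ and implies the classification itself.

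Section~\ref{sec:prelim} contains the definitions and two standard lemmas. In Section~\ref{sec:leaves} we prove the finiteness statement, and in Section~\ref{sec:main} we deduce the main theorem. The last two sections are complements: in Section~\ref{sec:poles} we show that the graphs in the theorem have finitely many arcs, even in the presence of irregular poles, and in Section~\ref{sec:torus} we give an explicit counterexample to the uncorrected statement.

\section{Preliminary notions}\label{sec:prelim}

From now on $S$ is a compact connected Riemann surface, $\nabla$ is a meromorphic connection on its tangent bundle, and $S^0$ is the complement of the finite set of poles. In a local coordinate $z$ we have $\nabla\de_z=f\,dz\otimes\de_z$ with $f$ meromorphic, and the poles of $\nabla$ are those of~$f$.

\proc{Definition 2.1.}
A \emph{geodesic} is a non-constant curve $\sigma$ in $S^0$ with $\nabla_{\sigma'}\sigma'\equiv0$; in coordinates, $z''+f(z)(z')^2=0$. It is \emph{simple} if it is injective, and \emph{closed} if for some $l>0$ we have $\sigma(l)=\sigma(0)$ and $\sigma'(l)\in\R^+\sigma'(0)$. A \emph{self-intersection} of a non-closed geodesic is a pair $s<t$ with $\sigma(s)=\sigma(t)$. We shall often use the same symbol for a geodesic and for its support.
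\medbreak

If $K'=f$ and $J'=e^K$, the geodesic equation becomes $(J\circ\sigma)''=0$. Two such \emph{affine charts} $J$ differ locally by a complex affine map. Hence any of them extends to a local biholomorphism $J\colon\tilde S\to\C$ defined on the universal cover $\tilde S$ of~$S^0$, which sends every geodesic to a curve $t\mapsto at+b$ with $a\ne0$.

\begin{lemma}\label{lines}
\emph{(i)} Two geodesics of $\tilde S$ meeting transversally have only one common point.

\emph{(ii)} A geodesic of $\tilde S$ which is maximal in forward time is not contained in a compact set.
\end{lemma}

\proc{Proof.}
(i) The map $J$ sends them injectively into two distinct lines.

(ii) It is a geodesic for the Riemannian metric $|dJ|^2$. If it stayed in a compact set it would be defined for all positive times, and $at+b$ would be bounded.
\ep

The $\omega$-limit set of a curve $\sigma\colon[0,\eps)\to S^0$ is $\bigcap_{t<\eps}\overline{\sigma([t,\eps))}\subseteq S$. It is non-empty, compact and connected. In particular, if it does not meet $S^0$ then $\sigma$ tends to a pole. The following terminology comes from \cite{AB,AR}.

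\proc{Definition 2.2.}
A \emph{saddle connection} is a maximal geodesic tending to a pole at each end. A \emph{graph of saddle connections} is a connected graph embedded in~$S$, having poles as vertices and disjoint simple saddle connections as arcs; we require that every compact subset of $S^0$ meet only finitely many arcs. An arc lying on no cycle is a \emph{spike}. The graph is a \emph{boundary graph} if it is the boundary of a connected open set.

A set $W\subset S$ is \emph{transversally Cantor-like} if it has empty interior, it is the closure of a simple maximal geodesic, and its intersection with every compact simple geodesic segment with endpoints outside $W$ is perfect and totally disconnected.
\medbreak

The condition on the endpoints, taken from \cite{KE}, only prevents them from being isolated points of the intersection.

Finally, let $\Sigma$ be a compact connected orientable surface bounded by one circle, and let $M$ be a finite subset of its interior. Consider embedded arcs in $\Sigma\setminus M$ meeting $\de\Sigma$ exactly at their endpoints. Such an arc is \emph{essential} if it does not bound, together with an interval of~$\de\Sigma$, a disk in $\Sigma\setminus M$. Two disjoint arcs are \emph{parallel} if, together with two intervals of~$\de\Sigma$, they bound a closed disk in $\Sigma\setminus M$, which we call a \emph{rectangle}.

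\begin{lemma}\label{arcs}
Every family of pairwise disjoint essential arcs has a finite subfamily $\Ff$ such that each of the remaining arcs is parallel to an arc of~$\Ff$.
\end{lemma}

\proc{Proof.}
It suffices to bound the number $n\ge1$ of arcs in a finite subfamily containing no parallel pair. Cut $\Sigma$ along these arcs, and let $a(Q)$ be the number of copies of them in the boundary of a piece~$Q$. We have $\chi(Q\setminus M)\le0$ unless $Q$ is a disk missing~$M$. For such a disk $a(Q)\ge3$. Indeed, $a(Q)=1$ would give an inessential arc, while $a(Q)=2$ would give either two parallel arcs or two copies of one arc, and in the latter case $\Sigma$ would be an annulus. Therefore
\[
\chi(\Sigma\setminus M)+n=\sum_Q\chi(Q\setminus M)\le\sum_Q\frac{a(Q)}3=\frac{2n}3\;,
\]
that is $n\le-3\chi(\Sigma\setminus M)$.
\ep

\section{Leaves and transversals}\label{sec:leaves}

In this section $\sigma\colon[0,\eps)\to S^0$ is a simple maximal geodesic, $W$ is its $\omega$-limit set, and $W^0=W\cap S^0$. We begin with the local picture (cp.\ \cite[Proposition~4.1]{AB}).

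\begin{prop}\label{local}
The set $W^0$ is a disjoint union of maximal geodesics, called \emph{leaves}, each of which is simple or is a simple closed curve. Furthermore, let $\tau$ be a \emph{transversal}, that is a compact simple geodesic segment not contained in a leaf, and let $z\in W$ be an interior point of~$\tau$. Then:
\begin{enumerate}
\item[(i)] there are times $t_n\to\eps$ such that $\sigma(t_n)\in\tau$, $\sigma(t_n)\to z$, and the tangent lines to $\sigma$ at these points tend to that of the leaf through~$z$;
\item[(ii)] $z$ has arbitrarily small neighbourhoods, called \emph{boxes}, homeomorphic to $(-1,1)\times I$, where $\{0\}\times I$ is an open interval $I\subset\tau$, in which $W$ is $(-1,1)\times(W\cap I)$ and the horizontal segments of this set are arcs of leaves.
\end{enumerate}
\end{prop}

\proc{Proof.}
Given $z\in W^0$, take an affine chart centered at $z$ and a round disk $D$ about~$0$, relatively compact in the chart. Apart from an initial piece, $\sigma$ passes through $D$ along a sequence of disjoint full chords~$c_n$, and $W\cap D$ is the union of the chords which are limits of subsequences of $\{c_n\}$. Two distinct limit chords cannot meet in~$D$: they would cross, and then so would two of the~$c_n$. Thus each $x\in W\cap D$ lies on exactly one limit chord. This chord depends continuously on~$x$, because a limit of limit chords is again one. Its direction is the limit of the tangent lines to $\sigma$ at $\sigma(t_n)$ whenever $t_n\to\eps$ and $\sigma(t_n)\to x$, and so it does not depend on the chart. The limit chords therefore fit together to form the leaves.

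A geodesic tangent to a leaf is contained in it. Hence $\tau$ crosses the limit chord through~$z$, and also the $c_n$ close to that chord; this gives~(i).

For (ii), choose real linear coordinates $(s,y)$ having this chord on the $s$-axis and $\tau$ on the $y$-axis. By continuity there is $\delta>0$ such that, for $(0,y)\in W$ close to the origin, the limit chord through $(0,y)$ contains a segment $\{(s,y+m(y)s):|s|\le\delta\}$; moreover, these segments cover a neighbourhood of $z$ in~$W$. Since they are disjoint, $\delta|m(y)-m(y')|\le|y-y'|$. Extend $m$ to $\R$ keeping this inequality. Then $(s,y)\mapsto(s,y+m(y)s)$ is a homeomorphism of the strip $\{|s|<\delta\}$, and its restrictions to small rectangles about the origin give the boxes.
\ep

\proc{Remark 3.1.}
If a leaf passes through $\sigma(t)$ with $t>0$, it is tangent to $\sigma$ there. Otherwise a short arc of $\sigma$ would be a transversal, and (i) would produce infinitely many self-intersections.
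\medbreak

From each point of $W^0$ issue two \emph{half-leaves}, obtained by following its leaf in either direction for as long as possible. Everything else will be deduced from the next result.

\begin{theo}\label{key}
Let $U\subseteq S$ be an open set meeting $W^0$, and let $\tau$ be a transversal. Then the set $X$ of the points of $W\cap\tau$ from which issues a half-leaf disjoint from $U$ is finite.
\end{theo}

\proc{Proof.}
Since $U$ contains an arc of a leaf, we can choose a transversal $\beta\subset U\setminus\tau$ whose interior meets~$W$. By Proposition~\ref{local}.(i), $\sigma$ meets $\beta$ at arbitrarily late times. Discarding an initial piece, we assume that $\sigma$ starts on $\beta$ and avoids the endpoints of $\beta$ and of~$\tau$. Then $\sigma$ is never tangent to these segments, because it would follow them up to an endpoint. So $\beta$ cuts $\sigma$ into a sequence of compact \emph{return arcs}, each meeting $\tau$ in a finite set.

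Slit $S$ open along~$\beta$, obtaining a surface $\Sigma$ bounded by one circle, and let $M$ consist of the poles and of the endpoints of~$\tau$. In $\Sigma$ the return arcs are pairwise disjoint, since consecutive ones reach their common point from opposite sides of~$\beta$. For every disk $Q\subset\Sigma\setminus M$ the natural map $Q\to S^0$ lifts to~$\tilde S$, and an interval of $\de\Sigma$ in $Q$ is sent into a single lift of~$\beta$. Hence Lemma~\ref{lines}.(i) gives:
\begin{itemize}
\item[$(*)$] no disk in $\Sigma\setminus M$ is bounded by a piece of a return arc and an interval of $\de\Sigma$ or of~$\tau$.
\end{itemize}
In particular the return arcs are essential. Let $\Ff$ be the finite family given by Lemma~\ref{arcs}, and let $Z$ be the finite set of the points where the arcs of $\Ff$ meet~$\tau$.

Take $y\in(\sigma\cap\tau)\setminus Z$. The return arc $\gamma$ through $y$ and some $\gamma'\in\Ff$ are opposite sides of a rectangle~$R$. Follow $\tau$ from $y$ into~$R$. As $\tau$ misses $\beta$ and has no endpoint in~$R$, it reaches $\gamma\cup\gamma'$ again, and by $(*)$ it does so first on~$\gamma'$. Thus $y$ is joined to a point $z\in Z$ by a segment $[y,z]\subset\tau\cap R$.

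We claim that every half-leaf issuing from a point of $[y,z]$ meets $\beta$, so that $[y,z]\cap X=\emptyset$. Suppose that one of them does not. Then it cannot touch $\gamma$ or~$\gamma'$, because by Remark~3.1 it would follow that arc up to~$\beta$. So it remains in~$R$, and lifting $R$ to $\tilde S$ we contradict Lemma~\ref{lines}.(ii).

We have shown that $\sigma\cap\tau$ is covered by $Z$ and by the finitely many components of $\tau\setminus X$ meeting~$Z$. On the other hand, by Proposition~\ref{local}.(i) every point of $X$ interior to $\tau$ is in the closure of $\sigma\cap\tau$. Such a point must then belong to $Z$ or be an endpoint of one of these components.
\ep

\section{$\omega$-limit sets of geodesics}\label{sec:main}

In the next two lemmas we keep the assumptions of Section~\ref{sec:leaves}. The first one is \cite[Lemma~4.2]{AB}, which we deduce from Theorem~\ref{key}.

\begin{lemma}\label{closed}
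If a leaf $\alpha$ is closed then $W=\alpha$.
\end{lemma}

\proc{Proof.}
If not, since $W$ is connected, some $z\in\alpha$ is a limit of points of $W\setminus\alpha$. Using a box, we can take them on a transversal $\tau$ through~$z$. Choose an open set $U$ meeting $W^0$ with $\overline U\cap\alpha=\emptyset$. Following the leaves once around $\alpha$ through finitely many boxes, we get a homeomorphism $h$ between neighbourhoods of $z$ in $W\cap\tau$. It fixes~$z$, and it is increasing because $S$ is orientable. Hence, for every $x\in W\cap\tau$ close to~$z$, either $h$ or $h^{-1}$ maps $W\cap[z,x]$ into itself. The corresponding half-leaf issuing from $x$ stays close to~$\alpha$, and so misses~$U$. There are infinitely many such~$x$, against Theorem~\ref{key}.
\ep

\begin{lemma}\label{graph}
Let $G\subseteq W$ be a closed set such that $G\cap S^0$ is a union of non-closed leaves. If $G$ meets every transversal in a finite set, then each component of $G$ is a graph of saddle connections.
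\end{lemma}

\proc{Proof.}
The boxes show that $G\cap S^0$ is a one-dimensional submanifold, closed in~$S^0$, whose components are leaves. So each of these leaves is a properly embedded line, and its two ends tend to poles. Moreover, only finitely many of them meet a given compact subset of~$S^0$; in particular, all but finitely many are loops contained in prescribed small disks about the poles.
\ep

We come to the classification. Without case (5), the list below is the one in \cite[Theorem~4.3]{AB}; case (5) was added in \cite{AR}.

\begin{theo}\label{main}
Let $\sigma\colon[0,\eps)\to S^0$ be a maximal geodesic for a meromorphic connection on a compact Riemann surface~$S$, and let $W$ be its $\omega$-limit set. Then one of the following holds:
\begin{enumerate}
\item $\sigma$ tends to a pole;
\item $\sigma$ is closed;
\item $W$ is the support of a closed geodesic;
\item $W$ is a boundary graph of saddle connections;
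\item $W$ is transversally Cantor-like;
\item $W=S$;
\item the interior and the boundary of $W$ are non-empty, and every component of $\de W$ is a graph of saddle connections containing a pole and having no spikes;
\item $\sigma$ has infinitely many self-intersections.
\end{enumerate}
Moreover, if \emph{(3)} or \emph{(4)} holds while \emph{(2)} and \emph{(8)} do not, then $\sigma((0,\eps))$ lies in a single component $P$ of $S\setminus W$, and $\de P=W$.
\end{theo}

\proc{Proof.}
Assume that (2) and (8) fail. Then $\sigma$ is eventually simple, and the previous results apply to~$W$. If $W^0=\emptyset$ we have~(1), and if some leaf is closed Lemma~\ref{closed} gives~(3). So we can suppose that $W^0\ne\emptyset$, that no leaf is closed, and that $W\ne S$. Call a point of $W^0$ \emph{transversally isolated} if it has a box meeting $W$ in a single horizontal segment. There are three possibilities.
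\smallskip

(a) \emph{Some point is transversally isolated.} Let $U$ be a small box meeting $W$ in a single segment~$A$. The leaf containing $A$ is simple, so from each point of $W^0\setminus A$ issues a half-leaf missing~$A$, and hence missing~$U$. A transversal meets $A$ in a finite set, and thus by Theorem~\ref{key} it meets $W$ in a finite set. By Lemma~\ref{graph}, $W$ is a graph of saddle connections. The last assertion of the theorem, proved below, then gives~(4).
\smallskip

(b) \emph{No point is transversally isolated, and $\mathring W=\emptyset$.} Let $\tau$ be any transversal whose interior meets~$W$. The boxes show that $W\cap\tau$ contains no interval, and that it has no isolated points except possibly the endpoints of~$\tau$. In particular it is uncountable. Apply Theorem~\ref{key} to all the members $U$ of a countable basis of $S$ that meet~$W^0$. Only countably many points of $W\cap\tau$ are exceptional for some~$U$, and the leaf through any other point is dense in~$W^0$. It is dense in $W$ too, because the connected set $W$ has no isolated points. This is~(5).
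\smallskip

(c) \emph{No point is transversally isolated, and $\mathring W\ne\emptyset$.} Since $W\ne S$, we have $\de W\ne\emptyset$. The boxes show that $\de W\cap S^0$ is a union of leaves, and these leaves miss $U=\mathring W$. By Theorem~\ref{key} and Lemma~\ref{graph}, each component of $\de W$ is a graph of saddle connections; in particular it contains a pole.

To get (7) we must exclude spikes. A point of $\de W\cap S^0$ is neither interior to $W$ nor transversally isolated, so near it $W$ occupies exactly one side of~$\de W$. About each pole $p$ take a small circle transverse to $\de W\cap S^0$ (almost every radius will do). At each crossing the circle enters or leaves~$W$, so the number of crossings is even. An arc contributes an odd number of crossings if and only if exactly one of its ends is~$p$. Hence the arcs joining distinct poles form a finite graph whose vertices have even degree, and every arc of such a graph lies on a cycle. The remaining arcs are loops, and so are cycles themselves.
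\smallskip

Finally, suppose that $W$ is a closed geodesic or a graph of saddle connections, and that $\sigma(t)\in W$ for some $t>0$. As in Remark~3.1, since (8) fails $\sigma$ is tangent to the leaf through $\sigma(t)$. But then $\sigma$ is closed or tends to a pole, and both possibilities have been excluded. So $\sigma((0,\eps))$ lies in one component $P$ of $S\setminus W$, and $\de P\subseteq W\subseteq\overline P\setminus P=\de P$.
\ep

\proc{Remark 4.1.}
The set $\overline P$, which contains the whole support of~$\sigma$, is what \cite{AB} calls a \emph{part} of~$S$. There the last assertion is stated for cases (2) and~(3), and in \cite{AR} for cases (3) and~(4). In case (2) the support of $\sigma$ is $W$ itself, so it cannot lie in $S\setminus W$. As here, the proof in \cite{AB} starts by setting (2) and (8) aside.
\medbreak

\proc{Remark 4.2.}
The only property of the poles we have used is that they are finite in number.
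\medbreak

\section{$\omega$-limit sets and poles}\label{sec:poles}

Definition~2.2 allows a graph to have infinitely many loops shrinking to a pole. Although it is not needed for Theorem~\ref{main}, we now show that this does not happen. Two observations suffice; see \cite{BCT} for a thorough study of the geometry near irregular poles.

\begin{lemma}\label{bounded}
In the setting of Section~\ref{sec:leaves}, let $U$ be an open set meeting~$W^0$. Then every half-leaf $\rho$ disjoint from $U$ is defined on a bounded interval.
\end{lemma}

\proc{Proof.}
Take a transversal $\tau$ having the origin $x$ of $\rho$ in its interior, and keep the notation of the proof of Theorem~\ref{key}. Proposition~\ref{local}.(i) gives points $y_n\in(\sigma\cap\tau)\setminus Z$ tending to~$x$. Up to a subsequence, they are joined inside rectangles $R_n$ to the same point $z\in Z$, lying on some $\gamma'\in\Ff$.

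Fix a lift $\tilde\tau$ of $\tau$ to~$\tilde S$. Lift $\rho$, $\gamma'$ and the return arc through $y_n$ so that they pass through the points of $\tilde\tau$ over $x$, $z$ and $y_n$ respectively; call the lifts $\tilde\rho$, $\tilde\gamma'$ and~$\tilde\gamma_n$. The ends of $\tilde\gamma'$ lie on two lifts $\beta_1$, $\beta_2$ of~$\beta$, and lifting $R_n$ we see that so do the ends of~$\tilde\gamma_n$. Hence all the segments $J(\tilde\gamma_n)$ lie in the convex hull $C$ of $J(\beta_1\cup\beta_2)$, which is compact. The tangent lines at $y_n$ tend to that of~$\rho$, and $\rho$ misses~$\beta$; so every compact piece of $\tilde\rho$ is a limit of pieces of the~$\tilde\gamma_n$. Therefore $J(\tilde\rho(t))=at+b$ stays in~$C$.
\ep

\begin{lemma}\label{loops}
A small enough disk about a pole $p$ contains no geodesic which is defined on a bounded interval and tends to $p$ at both ends.
\end{lemma}

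\proc{Proof.}
Let $z(t)$ be such a geodesic, written in a coordinate centered at~$p$. Since $\log|z|$ diverges in finite time, $z'/z$ is unbounded near both ends. The function $g=1/f$ is holomorphic near $0$ and vanishes there; put $c=1+g'(0)$.

If $c=0$ then $f+1/z$ is holomorphic, and so $e^K=u(z)/z$ with $u$ holomorphic and $u(0)\ne0$. As $e^{K(z)}z'$ is constant, $z'/z$ is bounded, a contradiction.

If $c\ne0$, put $h=g(z)/z'$. The geodesic equation gives $h'=1+g'(z)$, so $h$ has finite limits at both ends. These limits vanish, because $z'/z=g(z)/(zh)$ is unbounded. But in a small disk $\Re(h'/c)>0$, again a contradiction.
\ep

\begin{prop}
The graphs in cases \emph{(4)} and \emph{(7)} of Theorem~\ref{main} are finite whenever \emph{(8)} fails.
\end{prop}

\proc{Proof.}
About the poles take disks with disjoint closures as in Lemma~\ref{loops}, so small that the complement $U$ of their closures meets~$W^0$. Only finitely many arcs meet the complement of the disks. Any other arc would be a leaf contained in one disk and disjoint from~$U$, which Lemmas~\ref{bounded} and~\ref{loops} forbid.
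\ep

\section{A geodesic on a torus}\label{sec:torus}

We end by checking that case (5) cannot be dropped from Theorem~\ref{main}. The example is the suspension of a contracted rotation. These maps and their Cantor sets are classical (see \cite{LN} and the references there), and closely related surfaces are studied in \cite{BFG,HW}.

\begin{prop}
There are a meromorphic connection on a complex torus and a simple maximal geodesic $\sigma$ for which \emph{(5)} is the only case of Theorem~\ref{main} that holds. Furthermore, $\sigma$ is disjoint from its $\omega$-limit set.
\end{prop}

\proc{Proof.}
Fix an irrational $\theta\in(0,1)$, and let $\theta_n$ be the fractional part of~$n\theta$. Consider the probability measure $\mu=\sum_{n\ge1}2^{-n}\delta_{\theta_n}$ on $\R/\Z$. The function $\phi(y)=\mu((0,y])$ is strictly increasing on $(0,1)$, and at $\theta_n$ it jumps over the interval
\[
I_n=\bigl(\phi(\theta_n)-2^{-n},\phi(\theta_n)\bigr)\subset(0,1)\;.
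\]
Put $b=\phi(\theta)$. Since $\mu(A+\theta)=\mu(A)/2$ whenever $0\notin A$, we have $\phi(\theta_{n+1})\equiv b+\phi(\theta_n)/2$ modulo~$1$. So the midpoints $x_n$ of the intervals $I_n$ satisfy
\begin{equation}\label{orbit}
x_{n+1}\equiv b+x_n/2\pmod1\;.
\end{equation}

Take the cylinder $(\R/\Z)\times[0,1]\subset\C/\Z$, and glue $(x,1)$ to $(b+x/2,0)$ for $0\le x\le1$. Close up the other half of the bottom circle by gluing $(b+\frac34+s,0)$ to $(b+\frac34-s,0)$ for $|s|\le\frac14$. We obtain a torus~$S$. The gluing maps are complex affine, so $S$ has affine charts, and hence a holomorphic connection, outside the two points represented by $(b+\frac34,0)$ and $(0,1)$. The first is a Euclidean cone point of angle~$\pi$. A neighbourhood of the second consists of three half-disks, which are glued isometrically once the one at the top is rescaled by~$1/2$; so it is a cone point of angle~$3\pi$. At a cone point of angle $k\pi$ there is a coordinate $\zeta$ such that the branches of $J=\zeta^{k/2}$ are affine charts, and then $f=J''/J'=(k/2-1)/\zeta$. Thus the connection is meromorphic on~$S$.

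Let $\sigma$ be the geodesic issuing vertically upwards from $(x_1,\frac12)$. By \eqref{orbit} it runs successively along the segments $\{x_n\}\times[0,1]$, and so it is simple. Its $\omega$-limit set $W$ meets the open cylinder in $E\times(0,1)$, where $E$ is the set of accumulation points of $\{x_n\}$. The set $E$ misses the disjoint intervals~$I_n$, whose total length is~$1$. Hence $E$ and $W$ are nowhere dense, and $\sigma\cap W=\emptyset$. On the other hand, $E$ contains $\phi(y)$ for every continuity point $y$ of~$\phi$, and so it is uncountable.

Now, a maximal geodesic either has the circle $(\R/\Z)\times\{\frac12\}$ as its support or meets it in a countable set. Since $W$ meets this circle in an uncountable proper subset, it is not a pole, a closed geodesic or a graph of saddle connections. Every case but (5) is therefore excluded.
\ep

\end{document}
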